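\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\e}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SO}{\operatorname{SO}(d)}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ho}{{\operatorname{hom}}}
\newcommand{\per}{{\operatorname{per}}}
\newcommand{\loc}{{\operatorname{loc}}}
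\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1. }}

\title{The single-cell formula for nonlinearly elastic composites\\ at small strains via linear estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Neukamm and Sch\"affner proved that, near the rotations, the homogenized energy of a periodic, nonlinearly elastic composite is given by a single-cell formula with a Lipschitz corrector, even if the inclusions touch. We give a short, self-contained proof of this theorem under the original hypotheses. The corrector is constructed by Picard iteration among bounded fields that are close to a layered field around each point. This requires a single estimate for a linear system, and neither a convexification of the energy nor any nonlinear regularity theory. With periodic fields in place of layered ones, the argument also yields their second main result, a Lipschitz estimate for minimizers that is uniform in the period.
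\end{abstract}

\section{Introduction}

\subsection{Informal summary}

Let $d\geq2$ and $Q_k:=(-\frac k2,\frac k2)^d$. Following Braides \cite{Braides} and M\"uller \cite{Mueller}, one describes the effective behaviour of a periodic composite with stored energy $W$ by the \textit{multi-cell formula}
\begin{equation*}
W_\ho(F):=\inf_{k\in\N}W^{(k)}_\ho(F),\qquad
W_\ho^{(k)}(F):=\inf_{\phi\in W^{1,p}_\per(Q_k)}\fint_{Q_k}W(y,F+\nabla\phi)\,dy.
\end{equation*}
Because the microstructure can buckle, the infimum over $k$ is needed in general \cite{Mueller}. Neukamm and Sch\"affner showed that $k=1$ suffices when $F$ is close to $\SO$, first for smooth or layered materials \cite{NS18}, and then for a large class of piecewise constant composites that includes touching inclusions \cite{NS19}. Random laminates are treated in \cite{NSV}.

The proof in \cite{NS19} is the only one we know for this class. It replaces $W+\mu\det$ by a smooth, strongly convex minorant and shows that the $H^1$-corrector of the minorant is Lipschitz. This takes an $\e$-regularity theory for monotone systems, developed first for layered and then for almost layered coefficients. The uniform Lipschitz estimate of \cite{NS19} needs in addition a quantitative nonlinear two-scale expansion and a large-scale excess decay.

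We construct a solution that is Lipschitz from the start, and check afterwards that it is the minimizer. There are three steps.
\begin{enumerate}[(i)]
\item An equilibrium whose gradient stays near $\SO$ is the unique minimizer on every multiple of its period cell. This follows from a known pointwise inequality.
\item Let $X$ be the space of bounded fields that, around each point, agree with some layered field up to an error $O(r^\gamma)$ on scale $r$. A nonlinear function of layered fields is layered, so the stress--strain relation acts on $X$.
\item The solution operator of the \textit{linearized} system is bounded on $X$. The estimate comes from summing a geometric series of harmonic replacements.
\end{enumerate}
By (ii) and (iii), Picard iteration produces an equilibrium to which (i) applies.

We recover both main theorems of \cite{NS19} on elasticity in full. The regularity theorems for general monotone systems in \cite{NS19}, which have their own interest, are neither used nor reproved. We take for granted only textbook facts: the Lax--Milgram lemma, Caccioppoli's inequality, difference quotients, Sobolev embeddings, the null Lagrangian property of the determinant and, to handle body forces, the $W^{2,q}$-estimate for the Laplacian on the torus.

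\subsection{Statements for nonlinear elasticity}

The hypotheses are those of \cite{NS19}. We write $U_\rho:=\{F\in\R^{d\times d}:\dist(F,\SO)<\rho\}$. Further notation is collected in Section~\ref{S:notation}.

\begin{definition}[Stored energies]
The class $\mathcal W^p_\alpha$ consists of the Borel functions $W:\R^{d\times d}\to[0,\infty]$ such that, for all $F\in\R^{d\times d}$ and $S\in\SO$,
\begin{itemize}
\item[(W1)] $W(F)\geq\alpha|F|^p-\frac1\alpha$;
\item[(W2)] $W(SF)=W(F)$;
\item[(W3)] $W(\Id)=0$ and $W(F)\geq\alpha\dist^2(F,\SO)$;
\item[(W4)] $W$ is $C^3$ on $U_\alpha$, with $\|W\|_{C^3(\overline{U_\alpha})}<\frac1\alpha$.
\end{itemize}
\end{definition}

\begin{definition}[Regular tessellations]\label{D:tess}
A \textit{tessellation} is a family $\{D_\ell\}_{\ell\in\Z}$ of disjoint open sets whose closures cover $\R^d$. It is \textit{$(E,s)$-regular} if for each $x\in\R^d$ there are a unit vector $\nu_x$ and a tessellation by slabs $D^x_\ell=\{y:h^x_\ell<y\cdot\nu_x<h^x_{\ell+1}\}$, with $h^x_\ell$ strictly increasing in $\ell$, such that
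\begin{equation*}
\sum_{\ell\in\Z}|(D_\ell\triangle D^x_\ell)\cap B_r(x)|\leq E^2r^{2s}|B_r|\qquad\text{for }0<r\leq1.
\end{equation*}
\end{definition}

\begin{assumption}\label{A:W}
Let $0<\alpha,s\leq1$, $E<\infty$ and $p\geq d$. The density $W(y,F)$ is $1$-periodic in $y$, and there are an $(E,s)$-regular tessellation $\{D_\ell\}$ and $W_\ell\in\mathcal W_\alpha^p$ with $W(y,\cdot)=W_\ell$ for $y\in D_\ell$. Moreover, $W$ is Borel in $y$ and $W(y,\cdot)\in\mathcal W_\alpha^p$ for a.e.\ $y$.
\end{assumption}

In both theorems, $\delta=\delta(\alpha,d)>0$ is the constant of Lemma~\ref{L:tangent} below.

\begin{theorem}[Single-cell formula, \cite{NS19}]\label{T:cell}
Under Assumption~\ref{A:W} there are $\rho=\rho(\alpha,d,E,s)>0$ and $c=c(\alpha,d)>0$ such that the following holds for all $F\in U_\rho$.
\begin{enumerate}[(a)]
\item (One cell). $W_\ho(F)=W^{(1)}_\ho(F)$.
\item (Corrector). Exactly one $\phi(F)\in W^{1,p}_{\per,0}(Q_1)$ satisfies
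\begin{equation*}
W_\ho(F)=\int_{Q_1}W(y,F+\nabla\phi(F))\,dy.
\end{equation*}
It is Lipschitz, and it is the only weak solution in $W^{1,p}_{\per,0}(Q_1)$ of
\begin{equation}\label{eq:corrector}
\divv DW(y,F+\nabla\phi)=0,\qquad\|\dist(F+\nabla\phi,\SO)\|_\infty<\delta.
\end{equation}
\item (Derivatives). $W_\ho\in C^2(U_\rho)$, and for $G\in\R^{d\times d}$,
\begin{align*}
DW_\ho(F)[G]&=\int_{Q_1}DW(y,F+\nabla\phi(F))[G]\,dy,\\
D^2W_\ho(F)[G,G]&=\inf_{\psi\in H^1_\per(Q_1)}\int_{Q_1}D^2W(y,F+\nabla\phi(F))[G+\nabla\psi,G+\nabla\psi]\,dy.
\end{align*}
\item (Strong rank-one convexity). $D^2W_\ho(F)[a\otimes b,a\otimes b]\geq c|a\otimes b|^2$ for $a,b\in\R^d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniform Lipschitz estimate, \cite{NS19}]\label{T:uniform}
Under Assumption~\ref{A:W}, for each $q>d$ there are $\bar\rho>0$ and $C<\infty$, depending only on $\alpha,d,E,q,s$, with the following property. Let $\e^{-1}\in\N$, $F\in\R^{d\times d}$ and $f\in L^q(Q_1)$ satisfy $\int_{Q_1}f=0$ and
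\[
\Lambda(f,F):=\|f\|_{L^q(Q_1)}+\dist(F,\SO)<\bar\rho.
\]
Then $\int_{Q_1}W(\frac x\e,F+\nabla u)-f\cdot u\,dx$ has a unique minimizer $u\in W^{1,p}_{\per,0}(Q_1)$, and
\[
\|\dist(F+\nabla u,\SO)\|_\infty\leq C\Lambda(f,F).
\]
Moreover, $u$ is the only weak solution in $W^{1,p}_{\per,0}(Q_1)$ of $-\divv DW(\frac x\e,F+\nabla u)=f$ with $\|\dist(F+\nabla u,\SO)\|_\infty<\delta$.
\end{theorem}

The proofs are in Sections~\ref{S:cell} and~\ref{S:uniform}.

\subsection{Reduction to the existence of equilibria}

Adding a small multiple of the determinant makes the energy lie above its tangent planes at points near $\SO$. The idea is due to Friesecke and Theil \cite{FT} and to Conti, Dolzmann, Kirchheim and M\"uller \cite{CDKM}. The resulting inequality is the first step in the construction of the convex minorant in \cite{NS18}. We need only this step, and give a short proof in Section~\ref{S:tangent}.

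\begin{lemma}[Tangent inequality]\label{L:tangent}
There are $\mu>0$ and $\delta\in(0,\alpha)$, depending only on $\alpha$ and $d$, such that for $W\in\mathcal W^p_\alpha$ with $p\geq d$, the function $V:=W+\mu\det$ satisfies
\begin{equation}\label{eq:tangent}
V(G)\geq V(A)+DV(A)[G-A]+\tfrac\mu4|G-A|^2\qquad\text{for }A\in U_\delta,\ G\in\R^{d\times d}.
\end{equation}
Moreover, $D^2V\geq\frac\mu2$ on $U_\delta$, and $DV(S)=\mu S$ for $S\in\SO$.
\end{lemma}

\begin{corollary}[Equilibria are minimizers]\label{C:min}
Suppose Assumption~\ref{A:W} holds. Let $n\in\N$, let $f\in L^2_\loc$ be $n$-periodic, and let $u\in W^{1,\infty}_\per(Q_n)$ solve $-\divv DW(y,F+\nabla u)=f$ in $\R^d$ with $F+\nabla u\in U_\delta$ a.e. Then the functional $I(v):=\int_{Q_n}W(y,F+\nabla v)-f\cdot v\,dy$ satisfies
\[
I(v)\geq I(u)+\frac\mu4\int_{Q_n}|\nabla v-\nabla u|^2\qquad\text{for all }v\in W^{1,p}_\per(Q_n).
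\]
In particular, up to constants, $u$ is the only minimizer and the only solution of this kind.
\end{corollary}

\begin{remark}
In \cite{NS19}, $U_\delta$ is the set on which the convex minorant equals $W+\mu\det$. On that set \eqref{eq:tangent} holds with some positive constant in place of $\frac\mu4$, which is all that the uniqueness argument uses. So both theorems also hold with that value of $\delta$, after adjusting $\rho$ and $\bar\rho$.
\end{remark}

\subsection{Lipschitz estimates for linear systems}\label{S:linear}

We write $\|g\|_{x,r}:=(\fint_{B_r(x)}|g|^2)^{1/2}$, and call a field \textit{$\nu$-layered} if it is a measurable function of $y\cdot\nu$. Fix the directions $\nu_x$ of Definition~\ref{D:tess} and an exponent $0<\gamma<s$. Put $W_x(y,\cdot):=W_\ell$ for $y\in D^x_\ell$, and $\Sigma_x:=\bigcup_\ell(D_\ell^x\setminus D_\ell)$. The geometry enters only through the following consequence:
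\begin{equation}\label{eq:geometry}
W_x\text{ is $\nu_x$-layered},\qquad W=W_x\text{ a.e.\ outside }\Sigma_x,\qquad\|\mathbf 1_{\Sigma_x}\|_{x,r}\leq Er^\gamma\quad(0<r\leq1).
\end{equation}

\begin{definition}[Almost layered fields]
For $g\in L^\infty(\R^d,\R^{d\times d})$ and $n\in\N$ let
\begin{align*}
\|g\|_X&:=\|g\|_\infty+\sup_{x\in\R^d}\ \inf_{P\ \nu_x\text{-layered}}\ \sup_{0<r\leq1}r^{-\gamma}\|g-P\|_{x,r},\\
\|g\|_{X_n}&:=\|g\|_X+\sup_{x\in\R^d}\ \inf_{P\ 1\text{-periodic}}\ \sup_{\frac12<r\leq n}(\tfrac rn)^{-\gamma}\|g-P\|_{x,r},
\end{align*}
where $P\in L^2_\loc(\R^d,\R^{d\times d})$. We denote by $X$ the space of all $g$ with $\|g\|_X<\infty$.
\end{definition}

The two norms agree on $1$-periodic fields, so the second matters only for Theorem~\ref{T:uniform}. Projecting the values of $P$ onto the closed ball of radius $\|g\|_\infty$ keeps $P$ layered, respectively periodic, and does not increase $|g-P|$. Hence for each $x$ there are a $\nu_x$-layered $g_x$ and a $1$-periodic $\tilde g_x$ such that, in the respective ranges of $r$,
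\begin{equation}\label{eq:approximants}
|g_x|,|\tilde g_x|\leq\|g\|_\infty,\qquad\|g-g_x\|_{x,r}\leq r^\gamma\|g\|_X,\qquad\|g-\tilde g_x\|_{x,r}\leq(\tfrac rn)^\gamma\|g\|_{X_n}.
\end{equation}

Let $0<\beta\leq1$. A measurable field $\LL$ of fourth order tensors is \textit{$\beta$-elliptic} if $\langle\LL G,G\rangle\geq\beta|G|^2$ and $|\LL G|\leq\beta^{-1}|G|$ a.e., for all $G$.

\begin{assumption}\label{A:L}
The field $\LL$ is $1$-periodic and $\beta$-elliptic. For each $x$ there is a $\beta$-elliptic, $\nu_x$-layered $\LL_x$ with $\|\LL-\LL_x\|_{x,r}\leq Kr^\gamma$ for $0<r\leq1$.
\end{assumption}

For $n\in\N$ and $n$-periodic $g\in L^2_\loc$ we set $Tg:=\nabla u$, where $u\in H^1_{\per,0}(Q_n)$ is the Lax--Milgram solution of $\divv(\LL\nabla u+g)=0$. It satisfies
\begin{equation}\label{eq:energy}
\|Tg\|_{L^2(Q_n)}\leq\beta^{-1}\|g\|_{L^2(Q_n)}.
\end{equation}

\begin{proposition}[Small scales]\label{P:small}
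Under Assumption~\ref{A:L} there is $C=C(\beta,\gamma,d,K)$ such that, for all $n\in\N$ and all $n$-periodic $g\in X$,
\begin{equation}\label{eq:small}
\|Tg\|_X\leq C\Big(\|g\|_X+\sup_x\|Tg\|_{x,1}\Big).
\end{equation}
\end{proposition}

\begin{proposition}[All scales]\label{P:all}
Under Assumption~\ref{A:L} there is $C=C(\beta,\gamma,d,K)$ such that $\|Tg\|_{X_n}\leq C\|g\|_{X_n}$ for all $n\in\N$ and all $n$-periodic $g\in X$.
\end{proposition}

These are proved in Sections~\ref{S:small} and~\ref{S:large}. For $n=1$, Proposition~\ref{P:all} is immediate from \eqref{eq:energy} and \eqref{eq:small}. Thus \textit{Theorem~\ref{T:cell} does not depend on Section~\ref{S:large}}.

The linear ingredients have a long history.
\begin{itemize}
\item (Layered coefficients). Gradient bounds go back to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}. Lemma~\ref{L:layered} is their estimate in the form used by Li and Nirenberg \cite{LN} and Dong \cite{Dong}. Dong proves Schauder estimates in partial H\"older norms with one fixed bad direction. The space $X$ is a variant in which the direction depends on the point.
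\item (Almost layered coefficients). Lipschitz and piecewise $C^{1,\gamma}$ estimates that do not depend on the distance between interfaces are due to Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}; see also Dong and Xu \cite{DX}. Proposition~\ref{P:small} is an estimate of this type. For us it is essential that the same norm appears on both sides, and that nothing beyond \eqref{eq:geometry} is asked of the interfaces. The absorption of $\|\nabla u\|_\infty$ in its proof is as in \cite{Dong,DX}.
\item (Perturbation). Summing differences of harmonic replacements is the method of Wang \cite{Wang}, which is close to that of Caffarelli \cite{Caffarelli}. Related series appear in \cite{LV,LN}.
\item (Periodic coefficients). Uniform Lipschitz estimates originate with Avellaneda and Lin \cite{AL}. We obtain the version we need from lattice differences, a device used by Moser and Struwe \cite{MS} and by Armstrong, Kuusi and Smart \cite{AKS}.
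\end{itemize}
It is also classical to construct equilibria perturbatively and then identify them as minimizers; see Zhang \cite{Zhang} and, for smooth composites, \cite{NS18}. Our contribution is the choice of norms that makes this approach work under Assumption~\ref{A:W}, uniformly in $\e$, together with a single short argument for small and large scales.

\subsection{Notation}\label{S:notation}

A function is \textit{$n$-periodic} if it is invariant under $n\Z^d$. The space $W^{1,p}_\per(Q_n)$ consists of the $n$-periodic maps in $W^{1,p}_\loc(\R^d,\R^d)$, and the extra index $0$ indicates mean zero. Matrices carry the Euclidean product $\langle\cdot,\cdot\rangle$ and norm. Derivatives in the matrix variable are denoted by $D$ and identified with matrices or tensors. We put $B_r:=B_r(0)$ and $\|g\|_r:=\|g\|_{0,r}$ for finite $r$, while $\|g\|_\infty$ is the essential supremum. A map $v\in H^1(B_R,\R^d)$ is \textit{$\LL$-harmonic} if $\divv(\LL\nabla v)=0$. The symbol $\lesssim$ hides a constant with the dependence allowed in the statement being proved.

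\section{Proofs of the statements for nonlinear elasticity}

\subsection{Minimality, Proofs of Lemma~\ref{L:tangent} and Corollary~\ref{C:min}}\label{S:tangent}

\begin{proof}[Proof of Lemma~\ref{L:tangent}]
\step1 A paraboloid that touches $V$ from below along $\SO$.

Given $G$, choose $S\in\SO$ with $t:=|G-S|=\dist(G,\SO)$. Expanding the determinant at $S$ and using $2\langle S,G-S\rangle=|G|^2-d-t^2$, we get
\[
\det G\geq1+\tfrac12(|G|^2-d)-C(d)(t^2+t^d).
\]
Also $t^2+t^d\lesssim W(G)$. For $t\leq1$ this is (W3). For $t>1$ we have $t^d\lesssim1+|G|^p\lesssim1+W(G)\lesssim W(G)$, by $p\geq d$, (W1) and (W3). So for a small $\mu=\mu(\alpha,d)>0$,
\[
\Psi(G):=V(G)-\mu\big(1+\tfrac12(|G|^2-d)\big)\geq0\qquad\text{for all }G.
\]
On $\SO$ we have $\Psi=0$, hence $D\Psi=0$ and $D^2\Psi\geq0$. In particular $DV(S)=\mu S$ for $S\in\SO$.

\step2 Conclusion.

By (W4) there is $\kappa=\kappa(\alpha,d)\in(0,\frac\alpha2)$ with $D^2\Psi\geq-\frac\mu2$, that is $D^2V\geq\frac\mu2$, on $U_{2\kappa}$. Inequality \eqref{eq:tangent} is equivalent to
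\[
\Psi(G)-\Psi(A)-D\Psi(A)[G-A]\geq-\tfrac\mu4|G-A|^2.
\]
Let $A\in U_\delta$ with $\delta\leq\kappa$. If $|G-A|\leq\kappa$, the inequality follows from Taylor's formula. If $|G-A|>\kappa$, we use $\Psi(G)\geq0$ and $\Psi(A)+|D\Psi(A)|\leq C\delta$. The left-hand side is then at least $-C\delta(\kappa^{-2}+\kappa^{-1})|G-A|^2$, which suffices for small $\delta$.
\end{proof}

From now on $V:=W+\mu\det$ and $V_x:=W_x+\mu\det$. The null Lagrangian property reads
\begin{equation}\label{eq:null}
\fint_{Q_n}\det(F+\nabla v)=\det F\qquad\text{for }v\in W^{1,d}_\per(Q_n).
\end{equation}
Insert $F+tG$ and $u+t\psi$, with $u,\psi\in W^{1,\infty}_\per(Q_n)$, and differentiate at $t=0$:
\begin{equation}\label{eq:nullD}
\begin{aligned}
\fint_{Q_n}D\det(F+\nabla u)[G+\nabla\psi]&=D\det(F)[G],\\
\fint_{Q_n}D^2\det(F+\nabla u)[G+\nabla\psi,G+\nabla\psi]&=D^2\det(F)[G,G].
\end{aligned}
\end{equation}
By density these identities hold for $\psi\in H^1_\per(Q_n)$. Taking $G=0$ gives $\divv D\det(F+\nabla u)=0$. Hence $W$ and $V$ have the same equilibrium equation for periodic $u$ with $F+\nabla u\in U_\delta$.

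\begin{proof}[Proof of Corollary~\ref{C:min}]
Integrate \eqref{eq:tangent} over $Q_n$ with $A=F+\nabla u$ and $G=F+\nabla v$. The determinants cancel by \eqref{eq:null}, and the linear term equals $\int_{Q_n}f\cdot(v-u)$ by the equation.
\end{proof}

\subsection{Existence of Lipschitz equilibria}

\begin{lemma}\label{L:picard}
Under Assumption~\ref{A:W} there are $\rho_0>0$ and $C<\infty$, depending only on $\alpha,\gamma,d,E$, with the following property. Let $n\in\N$, $S\in\SO$, $F\in\R^{d\times d}$, and let $b$ be an $n$-periodic field with $\Lambda:=|F-S|+\|b\|_{X_n}<\rho_0$. Then there is $u\in W^{1,\infty}_{\per,0}(Q_n)$ such that
\[
\divv\big(DW(y,F+\nabla u)+b\big)=0,\qquad\|F+\nabla u-S\|_\infty\leq C\Lambda<\delta.
\]
\end{lemma}

\begin{proof}
\step1 Linearization.

Put $\LL(y):=D^2V(y,S)$ and define the remainder $N$ by
\begin{equation}\label{eq:N}
DV(y,S+G)=\mu S+\LL(y)G+N(y,G).
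\end{equation}
Define $\LL_x$ and $N_x$ from $V_x$ in the same way. By Lemma~\ref{L:tangent}, (W4) and \eqref{eq:geometry}, Assumption~\ref{A:L} holds with $\beta=\beta(\alpha,d)$ and $K=K(\alpha,d,E)$. Furthermore,
\begin{equation}\label{eq:NLip}
N(y,0)=0,\qquad|N(y,G)-N(y,G')|\lesssim\eta|G-G'|\quad\text{if }|G|,|G'|\leq\eta<\delta,
\end{equation}
and likewise for $N_x$.

Let $\|g\|_{X_n}\leq\eta<\delta$, and take $g_x,\tilde g_x$ from \eqref{eq:approximants}. Then $|N(\cdot,g)|\lesssim\eta^2$ and
\[
|N(\cdot,g)-N_x(\cdot,g_x)|\lesssim\eta|g-g_x|+\eta^2\mathbf 1_{\Sigma_x},\qquad
|N(\cdot,g)-N(\cdot,\tilde g_x)|\lesssim\eta|g-\tilde g_x|.
\]
Since $N_x(\cdot,g_x)$ is $\nu_x$-layered and $N(\cdot,\tilde g_x)$ is $1$-periodic, it follows that $\|N(\cdot,g)\|_{X_n}\lesssim\eta^2$. Comparing the $1$-periodic field $\LL(F-S)$ with $\LL_x(F-S)$ gives $\|\LL(F-S)\|_{X_n}\lesssim|F-S|$.

\step2 Iteration.

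For $n$-periodic $g$ with $\|g\|_{X_n}<\delta$ set
\[
\Phi(g):=F-S+T\big(\LL(F-S)+N(\cdot,g)+b\big).
\]
By Step~1, Proposition~\ref{P:all} and \eqref{eq:energy}, there is $C_1=C_1(\alpha,\gamma,d,E)$ such that
\[
\|\Phi(g)\|_{X_n}\leq C_1(\Lambda+\eta^2),\qquad\|\Phi(g)-\Phi(g')\|_{L^2(Q_n)}\leq C_1\eta\|g-g'\|_{L^2(Q_n)}
\]
whenever $\|g\|_{X_n},\|g'\|_{X_n}\leq\eta<\delta$. Take $\eta:=2C_1\Lambda$, and choose $\rho_0$ so small that $\eta<\delta$ and $C_1\eta\leq\frac12$. The iterates $\Phi^k(0)$ then satisfy $\|\Phi^k(0)\|_{X_n}\leq\eta$ and converge in $L^2(Q_n)$. Their limit $g$ obeys $|g|\leq\eta$, and by \eqref{eq:NLip} and \eqref{eq:energy} we may pass to the limit in the recursion. Thus $g=F-S+\nabla u$ for some $u\in W^{1,\infty}_{\per,0}(Q_n)$, and
\[
\divv\big(\LL g+N(\cdot,g)+b\big)=0.
\]
By \eqref{eq:N} this is the equilibrium equation for $V$, and hence for $W$.
\end{proof}

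\subsection{Single-cell formula, Proof of Theorem~\ref{T:cell}}\label{S:cell}

\begin{proof}[Proof of Theorem~\ref{T:cell}]
Take $\gamma:=\frac s2$ and $\rho:=\rho_0$.

\step1 Proof of (a) and (b).

Lemma~\ref{L:picard} with $n=1$ and $b=0$ gives a Lipschitz solution $\phi(F)$ of \eqref{eq:corrector}. It is $k$-periodic for every $k\in\N$. By Corollary~\ref{C:min} it is, up to constants, the unique minimizer in the definition of each $W^{(k)}_\ho(F)$ and the unique periodic solution of \eqref{eq:corrector}. Its mean energy on $Q_k$ does not depend on $k$. This proves (a) and (b).

\step2 Proof of (c) and (d).

We argue as for convex integrands, cf.\ \cite{GMT,NS18}. Fix $S\in\SO$, and let $F,F'$ range over the open ball of radius $\rho$ around $S$. Set
\[
A_F:=F+\nabla\phi(F),\qquad\sigma(F):=\int_{Q_1}DV(y,A_F),\qquad\overline V(F):=\int_{Q_1}V(y,A_F).
\]
By (b) and \eqref{eq:null}, $\overline V=W_\ho+\mu\det$. Integrating \eqref{eq:tangent} between $A_F$ and $A_{F'}$, in both orders, and using \eqref{eq:corrector}, we obtain
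\begin{equation}\label{eq:sandwich}
\langle\sigma(F),F'-F\rangle\leq\overline V(F')-\overline V(F)\leq\langle\sigma(F'),F'-F\rangle.
\end{equation}

For a $1$-periodic, $\beta$-elliptic $\KK$ define $\KK^\ho G:=\int_{Q_1}\KK(G+\nabla\psi)$, where $\psi\in H^1_\per(Q_1)$ solves $\divv\KK(G+\nabla\psi)=0$. If $\psi'$ is the solution for a second such field $\KK'$, then
\[
\beta\|\nabla\psi'-\nabla\psi\|_{L^2(Q_1)}\leq\|(\KK'-\KK)(G+\nabla\psi)\|_{L^2(Q_1)}.
\]
By dominated convergence, $\KK\mapsto\KK^\ho$ is therefore continuous under convergence in measure.

Lemma~\ref{L:picard} and uniqueness show that $A_F$ and $A_{F'}$ take values in the convex set $\{|\cdot-S|<\delta\}$. Hence
\[
\KK_{F,F'}:=\int_0^1D^2V\big(\cdot,(1-t)A_F+tA_{F'}\big)\,dt
\]
is $\beta$-elliptic for some $\beta=\beta(\alpha,d)$. Subtracting the two corrector equations gives $\divv\KK_{F,F'}(A_{F'}-A_F)=0$. Consequently
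\[
\|A_{F'}-A_F\|_{L^2(Q_1)}\lesssim|F'-F|,\qquad\sigma(F')-\sigma(F)=\KK_{F,F'}^\ho(F'-F).
\]
The first relation and (W4) show that $(F,F')\mapsto\KK^\ho_{F,F'}$ is continuous. The second then shows that $\sigma$ is $C^1$, with $D\sigma(F)=\KK^\ho_{F,F}$. By \eqref{eq:sandwich}, $D\overline V=\sigma$. So $\overline V$ is $C^2$ and, since $\KK_{F,F}$ is symmetric,
\[
D^2\overline V(F)[G,G]=\min_{\psi\in H^1_\per(Q_1)}\int_{Q_1}D^2V(y,A_F)[G+\nabla\psi,G+\nabla\psi]\geq\tfrac\mu2|G|^2.
\]
Subtracting $\mu$ times the identities \eqref{eq:nullD} yields (c). As the determinant is affine along rank-one lines, (d) holds with $c=\frac\mu2$.
\end{proof}

\subsection{Uniform Lipschitz estimate, Proof of Theorem~\ref{T:uniform}}\label{S:uniform}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
We may assume $q<\infty$. Let $\gamma:=\min\{\frac s2,1-\frac dq\}$ and $n:=\e^{-1}$. Extend $f$ periodically and let $z$ be a $1$-periodic solution of $\Delta z=f$. The $W^{2,q}$-estimate and Morrey's embedding give $\|\nabla z\|_{C^{0,\gamma}}\lesssim\|f\|_{L^q(Q_1)}$. The field $b(y):=(\nabla z)(\e y)$ is $n$-periodic, and $\divv b=\e f(\e\,\cdot)$. Comparing it with the constants $P=b(x)$, we find $\|b\|_{X_n}\lesssim\|f\|_{L^q(Q_1)}$.

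For small $\bar\rho$, Lemma~\ref{L:picard} provides $\hat u\in W^{1,\infty}_{\per,0}(Q_n)$ with
\[
-\divv DW(y,F+\nabla\hat u)=\e f(\e y),\qquad\|\dist(F+\nabla\hat u,\SO)\|_\infty\leq C\Lambda(f,F)<\delta.
\]
Corollary~\ref{C:min} applies to $\hat u$, and the substitution $u(x)=\e\hat u(\frac x\e)$ gives all the assertions.
\end{proof}

\section{Lipschitz estimates on small scales}\label{S:small}

\subsection{A perturbation lemma}

Let $\LL$ be any $\beta$-elliptic field, let $\mathcal P$ be a closed linear subspace of $L^2_\loc(\R^d,\R^{d\times d})$, and let $r_0\geq0$. We say that $(\LL,\mathcal P,r_0)$ has the \textit{approximation property} with constant $C_0$ if, for every $R>r_0$ and every $\LL$-harmonic $v\in H^1(B_R)$, there is $P\in\mathcal P$ with
\begin{equation}\label{eq:AP}
\sup_{r>r_0}\|P\|_r+\sup_{r_0<r\leq R}\tfrac Rr\|\nabla v-P\|_r\leq C_0\|\nabla v\|_R.
\end{equation}
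The field $P$ need not be a gradient, nor solve any equation.

\begin{lemma}\label{L:dyadic}
Assume the approximation property, and let $0<\gamma<1$ and $R>r_0$. Suppose that $u\in H^1(B_R)$ solves $\divv(\LL\nabla u+h)=0$, where $\|h\|_r\leq H(\frac rR)^\gamma$ for $r_0<r\leq R$. Then there is $P\in\mathcal P$ with
\[
\|\nabla u\|_r+(\tfrac Rr)^\gamma\|\nabla u-P\|_r\leq C(\beta,\gamma,d,C_0)\big(\|\nabla u\|_R+H\big)\qquad\text{for }r_0<r\leq R.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|\nabla u\|_R+H=1$. Let $R_k:=2^{-k}R$, where $k\geq0$ runs over the indices with $R_k>r_0$. Let $u_k\in u+H^1_0(B_{R_k})$ be $\LL$-harmonic. Testing with $u-u_k$ gives
\[
\|\nabla u-\nabla u_k\|_{R_k}\leq\beta^{-1}\|h\|_{R_k}\lesssim2^{-k\gamma}.
\]
The maps $v_0:=u_0$ and $v_k:=u_k-u_{k-1}$ are thus $\LL$-harmonic in $B_{R_k}$, with $\|\nabla v_k\|_{R_k}\lesssim2^{-k\gamma}$. Let $P_k\in\mathcal P$ be given by \eqref{eq:AP} for $v_k$ on $B_{R_k}$. The series $P:=\sum_kP_k$ converges in $\mathcal P$, and $\|P\|_r\lesssim1$ for all $r>r_0$.

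Given $r\in(r_0,R]$, choose $m$ with $\frac12R_m<r\leq R_m$. Since $u_m=\sum_{k\leq m}v_k$ on $B_r$,
\begin{align*}
\|\nabla u-P\|_r&\leq\|\nabla u-\nabla u_m\|_r+\sum_{k\leq m}\|\nabla v_k-P_k\|_r+\sum_{k>m}\|P_k\|_r\\
&\lesssim2^{-m\gamma}+\sum_{k\leq m}2^{k-m}2^{-k\gamma}+\sum_{k>m}2^{-k\gamma}\lesssim2^{-m\gamma}\lesssim(\tfrac rR)^\gamma.
\end{align*}
The bound on $\|\nabla u\|_r$ follows by the triangle inequality.
\end{proof}

\subsection{Estimates for layered coefficients}

\begin{lemma}[cf.\ \cite{CKV,LN,Dong}]\label{L:layered}
Let $\LL$ be $\beta$-elliptic and $\nu$-layered, and let $\mathcal P$ be the space of $\nu$-layered fields in $L^2_\loc$.
\begin{enumerate}[(i)]
\item For bounded $g\in\mathcal P$ there is $w$ with $\nabla w\in\mathcal P$, $\divv(\LL\nabla w+g)=0$ and $|\nabla w|\leq C(\beta,d)|g|$.
\item The triple $(\LL,\mathcal P,0)$ has the approximation property with $C_0=C_0(\beta,d)$.
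\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation, $\nu=e_d$. Define a linear map $M=M(y_d)$ on matrices, column by column, by
\[
MG:=\big(Ge_1,\dots,Ge_{d-1},(\LL G)e_d\big).
\]
Each term of $\langle\LL G,G\rangle=\sum_j(\LL G)e_j\cdot Ge_j$ has a column of $MG$ as a factor, so $\beta|G|^2\lesssim|MG||G|$. Hence $M$ is invertible, and $|M|+|M^{-1}|\lesssim1$.

\step1 Proof of (i).

The field $M^{-1}(0,\dots,0,-ge_d)$ depends only on $y_d$, and its first $d-1$ columns vanish. It is therefore the gradient of a map $w(y_d)$. The layered field $\LL\nabla w+g$ has vanishing last column, so it is divergence free.

\step2 Proof of (ii).

By scaling, let $R=1$ and $\|\nabla v\|_1=1$. Write $\nabla':=(\partial_1,\dots,\partial_{d-1})$, and fix the cube $Q=J^d:=Q_{1/\sqrt d}\subset B_{1/2}$. By difference quotients and Caccioppoli's inequality, all tangential derivatives $(\nabla')^kv$ are locally $\LL$-harmonic in $B_1$, and
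\[
\|\nabla(\nabla')^kv\|_{L^2(Q)}\leq C(\beta,d,k).
\]
Let $Z:=M\nabla v$. For $j<d$ we have $\partial_jZ=M\nabla\partial_jv$, and the equation gives
\[
\partial_dZ=\Big(\partial_d\partial_1v,\dots,\partial_d\partial_{d-1}v,-\sum_{j<d}(\LL\nabla\partial_jv)e_j\Big).
\]
Therefore
\begin{equation}\label{eq:Z}
|\nabla Z|\lesssim|\nabla\nabla'v|\lesssim|\nabla'Z|.
\end{equation}
The first inequality, applied to the tangential derivatives of $v$, bounds $(\nabla')^kZ$ in $H^1(Q)$ for $k\leq d+1$. By Sobolev's inequality in $y_d$ and in the remaining variables, $H^1(J;H^d(J^{d-1}))$ embeds into $L^\infty(Q)$. Hence $|Z|+|\nabla'Z|\lesssim1$ on $Q$, and \eqref{eq:Z} gives $|\nabla Z|\lesssim1$ on $Q$.

Set $P(y):=M(y_d)^{-1}Z(0)$. Then $P\in\mathcal P$, $|P|\lesssim1$, and $|\nabla v-P|\lesssim|Z-Z(0)|\lesssim|y|$ on $Q$. This proves \eqref{eq:AP} for the radii with $B_r\subset Q$. For the other radii it follows from the triangle inequality.
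\end{proof}

\subsection{Proof of Proposition~\ref{P:small}}

\begin{proof}[Proof of Proposition~\ref{P:small}]
Write $\nabla u=Tg$.

\step1 Estimate \eqref{eq:small} holds if $\nabla u$ is bounded, and also if $\LL$ is constant.

Fix $x$ and take $g_x$ from \eqref{eq:approximants}. Let $w$ be given by Lemma~\ref{L:layered}(i) for $\LL_x$ and $g_x$, so that $|\nabla w|\lesssim\|g\|_\infty$. Then
\[
\divv\big(\LL_x\nabla(u-w)+h\big)=0,\qquad h:=g-g_x+(\LL-\LL_x)\nabla u,
\]
and $\|h\|_{x,r}\leq r^\gamma(\|g\|_X+K\|\nabla u\|_\infty)$ for $r\leq1$. Let $0<R\leq1$. By Lemma~\ref{L:layered}(ii) we may apply Lemma~\ref{L:dyadic} to $u-w$ on $B_R(x)$. Adding $\nabla w$ back, we obtain a $\nu_x$-layered $P$ such that, for $0<r\leq R$,
\begin{equation}\label{eq:apriori}
\|\nabla u\|_{x,r}+(\tfrac Rr)^\gamma\|\nabla u-P\|_{x,r}\leq C_2\big(\|\nabla u\|_{x,R}+\|g\|_X+R^\gamma\|\nabla u\|_\infty\big),
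\end{equation}
where $C_2=C_2(\beta,\gamma,d,K)\geq1$. Choose $R$ with $C_2R^\gamma=\frac12$, let $r\to0$ at the Lebesgue points $x$ of $|\nabla u|^2$, and absorb the last term. This gives
\[
\|\nabla u\|_\infty\lesssim\sup_x\|\nabla u\|_{x,1}+\|g\|_X.
\]
Now \eqref{eq:apriori} with $R=1$ yields \eqref{eq:small}. If $\LL$ is constant, we take $\LL_x=\LL$. The last term in \eqref{eq:apriori} is then absent, and boundedness of $\nabla u$ need not be assumed.

\step2 Method of continuity.

It remains to show that $Tg$ is bounded. Fix $n$, and let $Y$ be the space of $n$-periodic fields in $X$, with the norm of $X$. It is complete. Indeed, if $\sum_j\|g^j\|_X<\infty$, then $\sum_jg^j$ and the series $\sum_jg^j_x$ from \eqref{eq:approximants} converge uniformly, and $\|\sum_{j\geq m}g^j\|_X\leq2\sum_{j\geq m}\|g^j\|_X$. Multiplication by $\LL$ is bounded on $Y$, as one sees by comparing $\LL g$ with $\LL_xg_x$.

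For $t\in[0,1]$, the field $(1-t)\Id+t\LL$ satisfies Assumption~\ref{A:L} with the same constants. Let $T_t$ be its solution operator. By Step~1 and \eqref{eq:energy}, there is $C_n$, independent of $t$, such that $T_tY\subset Y$ implies $\|T_t\|_{Y\to Y}\leq C_n$. Step~1 also shows that $T_0Y\subset Y$.

Suppose that $T_\tau Y\subset Y$, and let $g\in Y$. The equation
\[
\xi=T_\tau\big(g+(t-\tau)(\LL-\Id)\xi\big)
\]
is solvable in $Y$ by a Neumann series whenever $|t-\tau|\,C_n\|\LL-\Id\|_{Y\to Y}<1$. Its solution is $\xi=T_tg$. After finitely many steps we reach $T_1Y\subset Y$. So Step~1 applies, with a constant that does not depend on $n$.
\end{proof}

The proof of Theorem~\ref{T:cell} is now complete.

\section{Lipschitz estimates on large scales}\label{S:large}

On scales above the period, lattice differences take over the role of tangential derivatives.

\begin{lemma}[cf.\ \cite{MS,AKS}]\label{L:periodic}
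Let $\LL$ be $\beta$-elliptic and $1$-periodic, and let $\mathcal P$ be the space of $1$-periodic fields in $L^2_\loc$. Then $(\LL,\mathcal P,\frac12)$ has the approximation property with $C_0=C_0(\beta,d)$.
\end{lemma}

\begin{proof}
Let $v$ be $\LL$-harmonic in $B_R$ with $\|\nabla v\|_R=1$. We may assume that $R$ exceeds a large dimensional constant, since otherwise $P=0$ will do. Let $m$ be the largest integer with $Q_{2m+1}\subset B_{4^{-d-1}R}$. Then $m$ is comparable to $R$.

\step1 Bounds on differences.

Put $\partial^+_jv:=v(\cdot+e_j)-v$. This map is $\LL$-harmonic in $B_{R/2}$, and $\|\partial^+_jv\|_{L^2(B_{R/2})}\leq\|\nabla v\|_{L^2(B_R)}$. Caccioppoli's inequality gives $\|\nabla\partial^+_jv\|_{R/4}\lesssim R^{-1}$. Repeating the argument, we get
\begin{equation}\label{eq:differences}
\Big(\fint_{Q_{2m+1}}|(\partial^+)^\lambda\nabla v|^2\Big)^{1/2}\lesssim R^{-|\lambda|}\qquad\text{for all multi-indices with }|\lambda|\leq d+1.
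\end{equation}

\step2 A discrete Sobolev inequality.

A sequence $a$ in a normed space satisfies $|a(k)|\leq|a(l)|+\sum_{i=-m}^m|\partial^+a(i)|$ for $|k|,|l|\leq m$. Average over $l$, and apply the result in each of $d$ variables in turn. With $\Gamma:=\{-m,\dots,m\}^d$ this gives
\[
\max_{z\in\Gamma}|a(z)|\leq\sum_{\lambda\in\{0,1\}^d}(2m+1)^{|\lambda|}\,\frac1{\#\Gamma}\sum_{z\in\Gamma}|(\partial^+)^\lambda a(z)|.
\]
We use this for $a(z):=\nabla v(z+\cdot)\in L^2(Q_1)$ and for $\partial_j^+a$. By \eqref{eq:differences} and the Cauchy--Schwarz inequality,
\[
\|a(z)\|_{L^2(Q_1)}+R\|\partial_j^+a(z)\|_{L^2(Q_1)}\lesssim1\qquad\text{for }z\in\Gamma,\ j=1,\dots,d.
\]

\step3 Conclusion.

Let $P$ be the $1$-periodic extension of $a(0)$. Then $\|P\|_r\lesssim1$ for $r>\frac12$. Summing differences along a lattice path gives $\|\nabla v-P\|_{L^2(z+Q_1)}\lesssim|z|/R$ for $z\in\Gamma$. For $\frac12<r\leq m$, the ball $B_r$ meets at most $C(d)r^d$ cells $z+Q_1$, all with $z\in\Gamma$ and $|z|\lesssim r$. Thus $\|\nabla v-P\|_r\lesssim r/R$. For $m<r\leq R$ this bound follows from the triangle inequality.
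\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:all}]
Fix $x$, take $\tilde g_x$ from \eqref{eq:approximants}, and set $\nabla u:=Tg$ and $\nabla w:=T\tilde g_x$. The field $\nabla w$ is $1$-periodic. By \eqref{eq:energy} and periodicity,
\[
\|\nabla u\|_{x,n}+\sup_{r>1/2}\|\nabla w\|_{x,r}\lesssim\|g\|_\infty.
\]
Moreover $\divv(\LL\nabla(u-w)+g-\tilde g_x)=0$. By Lemma~\ref{L:periodic} we may apply Lemma~\ref{L:dyadic} to $u-w$ on $B_n(x)$, with $H=\|g\|_{X_n}$. Adding $\nabla w$ back, we obtain a $1$-periodic $P$ with
\[
\|\nabla u\|_{x,r}+(\tfrac nr)^\gamma\|\nabla u-P\|_{x,r}\lesssim\|g\|_{X_n}\qquad\text{for }\tfrac12<r\leq n.
\]
This controls the second term in $\|\nabla u\|_{X_n}$. Taking $r=1$, it also controls $\sup_x\|\nabla u\|_{x,1}$, so Proposition~\ref{P:small} controls the first term.
\end{proof}

\end{document}
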